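# A short proof of the Kapouleas–Wiygul desingularization theorem for Clifford tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapouleas and Wiygul constructed embedded minimal surfaces in $\mathbb S^3$ by desingularizing intersecting Clifford tori with Karcher–Scherk towers. We give a short, self-contained proof of their theorem, for both families and all data. One energy identity and one compactness argument replace their spectral analysis and parametrix. The bound on the perturbation improves from $m^{-3/2}$ to $m^{-2}$.

## 1. The theorem

Let $g$ be the round metric on $\mathbb S^3\subset\mathbb C^2$. On $\mathbb R^3=\mathbb C\times\mathbb R$ use coordinates $\xi=x+iy=re^{i\theta}$ and $z$. Fix an integer $k\ge2$, let $m$ be a large integer, and put
$$\Phi(\xi,z)=e^{iz}(\cos r,\,e^{i\theta}\sin r),$$
$$D=\begin{pmatrix}1&0\\0&e^{i\pi/k}\end{pmatrix},\qquad E=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad B=\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix}.$$
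Let $\Gamma$ and $\Gamma'$ be the great circles $\{z_1,z_2\in\mathbb R\}$ and $\{z_2=\bar z_1\}$. There are two cases.

**(a)** Put $q=km$. The *configuration* $\mathcal W=\Phi\{\theta\in\frac\pi k\mathbb Z\}$ is a union of $k$ Clifford tori. The *scaffolding* $\mathcal C$ is the union of the circles $e^{ij\pi/q}D^l\Gamma$, for $j,l\in\mathbb Z$.

**(b)** Put $q=2km$. Add the Clifford torus $\{|z_1|=|z_2|\}$ to $\mathcal W$. Let $\mathcal C$ be the union of the circles $e^{ij\pi/q}D^l\Gamma$ and $e^{ij\pi/q}\Gamma'$.

In both cases $G$ is the group generated by the reflections through the circles of $\mathcal C$.

**Towers.** For an integer $\kappa\ge2$, the Karcher–Scherk tower $S_\kappa$ [K] is the image of the Riemann surface
$$\mathcal R=\{(\zeta,w)\in\widehat{\mathbb C}\times\mathbb C:\ \zeta^\kappa=\tanh(w/2)\}$$
under the map
$$\xi=-\sum_{\omega^{2\kappa}=1}\omega\log|\zeta-\omega|,\qquad z=\operatorname{Im}w,\tag{1}$$
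where $\xi=0$ at $\zeta=\infty$. By Lemma 1 below it has $2\kappa$ congruent wings, one of which is a graph $y=W(x,z)$.

Fix a smooth cutoff $\chi$ equal to $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, and put $a=m\pi/4-10$. The *straightened tower* $\widetilde S_\kappa$ is obtained by replacing $W$ with $\chi(x-a)W$, and likewise on the other wings. For integers $n\ge1$ and $\sigma\in\{0,1\}$, put
$$P(\kappa,n,\sigma,\rho)=\Phi\Big(\tfrac1{qn}\big(\widetilde S_\kappa+(0,\sigma\pi)\big)\cap\{r\le\rho\}\Big).$$

**Initial surfaces.** In case (a) the data are $(k,n_1,n_2,\sigma)$, and
$$\Sigma=P(k,n_1,0,\tfrac\pi4)\ \cup\ E\,P(k,n_2,\sigma,\tfrac\pi4).$$
In case (b) the data are $(k,n_0,n'_1,n'_{-1},\sigma'_1,\sigma'_{-1})$, and
$$\Sigma=P_0\ \cup\ EP_0\ \cup\ \bigcup_{j=0}^{2k-1}D^jB\,P_{(-1)^j},$$
where $P_0=P(k,n_0,0,\frac\pi4-\frac\pi{4k})$ and $P_{\pm1}=P(2,n'_{\pm1},\sigma'_{\pm1},\frac\pi{4k})$.

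These are the surfaces $M$ and $N$ of [KW1, Definition 4.13]. The Weierstrass parameter used there is $e^{i\pi/2\kappa}\bar\zeta$. (The arXiv text prints the shift governed by $\sigma'_{\pm1}$ as a whole period instead of the intended half period. That literal reading is our case $\sigma'_{\pm1}=0$.)

Let $\nu$ be a unit normal of $\Sigma$. Call a function $u$ on $\Sigma$ *equivariant* if the vector field $u\nu$ is $G$-invariant, and put $X_u(p)=\exp_p(u(p)\nu(p))$.

**Theorem.** *Fix data as in (a) or (b). There are constants $m_0,C_0,C_1,\dots$ such that for every $m>m_0$ there is a smooth equivariant $u$ for which $X_u:\Sigma\to\mathbb S^3$ is a minimal embedding and*
$$\|u\|_{C^j(\Sigma,m^2g)}\le C_j\,m^{-2}\qquad(j\ge0).\tag{2}$$
*The surface $X_u(\Sigma)$ is $G$-invariant, contains $\mathcal C$, and has genus*
$$\text{(a)}\ \ k(k-1)m(n_1+n_2)+1,\qquad \text{(b)}\ \ 2k^2m(n'_1+n'_{-1})+4k(k-1)mn_0+1.$$
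*Outside any fixed tubular neighbourhood of the intersection circles of $\mathcal W$, it is for large $m$ the graph over a subset of $\mathcal W$ of a function that tends smoothly to $0$ as $m\to\infty$.*

### Previous work

With $\|u\|_{C^2(\Sigma,m^2g)}\le Cm^{-3/2}$ in place of (2), this is the main theorem of Kapouleas and Wiygul [KW1, Theorem 7.1]. Theirs is the only proof for general data that I know. Its linear theory has five stages:

1. a conformal change of metric on the tower, with the associated Sobolev and spectral theory;
2. computation of the Dirichlet and Neumann index and nullity of a half period;
3. a Montiel–Ros eigenvalue count [MR] to exclude a kernel;
4. bounded right inverses on the towers and on long flat strips, with decay estimates on the latter;
5. a parametrix assembled from these over two kinds of regions.

Plateau constructions give the subfamilies $M(k,2m,1,1,0)$ and $N(2,2m+1,1,1,1,0,1)$, also in low genus [CS, KW2]. They do not treat general data. Without rotational symmetry, the nullity of $S_\kappa$ modulo $n$ periods is known for $\kappa=2$ or $n=1$ from [MR], and for $\kappa=3$ or $n=2$ from Wiygul [W].

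### What is new

The proof below needs none of the five stages. It never counts eigenvalues or solves a model problem.

- The kernel is excluded by evaluating the second variation on a putative Jacobi field itself. The resulting identity (6) reduces the question to $\kappa>\kappa-1$.
- The uniform inverse follows from a single blow-up (Proposition 5).
- The mean curvature is estimated along a whole wing at once. This avoids a separate analysis of toral regions and gives the better exponent in (2).

We also prove the required properties of the tower directly, including embeddedness.

Several ingredients are borrowed. Cutting the tower into half periods comes from [MR, KW1], and the ODE solutions in Section 3 appear in [KW1]. The right side of (6) is the Dirichlet-to-Neumann form of a half period, the tool used in [W]. Proving uniform estimates by blow-up is standard in gluing; see for example [MP]. The Hopf description of the configuration is used in [KW2].

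No result of these papers is assumed. The analytic tools are interior Schauder theory, the Fredholm alternative, the maximum principle and the contraction principle [GT, Chapters 2, 5, 6]. Constants may depend on the data but never on $m$.

## 2. The tower

Put $\ell=\kappa-1$ and write $w=t+iz$. On $\mathcal R$ we have $e^w=(1+\zeta^\kappa)/(1-\zeta^\kappa)$. So $\zeta$ makes $\mathcal R$ a connected covering of $\widehat{\mathbb C}\setminus\{\zeta^{2\kappa}=1\}$, with deck group generated by $w\mapsto w+2\pi i$.

**Lemma 1.** *The map (1) is a proper minimal embedding, with induced metric*
$$\tfrac14\big(|\zeta|^\ell+|\zeta|^{-\ell}\big)^2|dw|^2.\tag{3}$$

*(i) $S_\kappa$ is invariant under the half-turn $(\bar\xi,-z)$, the rotation $(e^{2\pi i/\kappa}\xi,z)$, the screw motion $(e^{i\pi/\kappa}\xi,z+\pi)$ and the translation $(\xi,z+2\pi)$. It contains the rays $\theta\in\frac\pi\kappa\mathbb Z$, $z\in\pi\mathbb Z$.*

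*(ii) Outside a cylinder about the $z$-axis, $S_\kappa$ consists of $2\kappa$ wings, permuted cyclically by the screw motion. One lies in $\{x>0\}$ and is a graph $y=W(x,z)$ with $|\partial^jW|\le C_je^{-x}$ for all $j\ge0$.*

*Proof.* We have $dw=2\kappa\zeta^\ell(1-\zeta^{2\kappa})^{-1}d\zeta$, and partial fractions give
$$d\xi=\tfrac12\big(\zeta^{-\ell}dw+\overline{\zeta^\ell dw}\big).\tag{4}$$
This yields (3). The metric is regular also at $\zeta=0,\infty$, where $dw$ vanishes to order $\ell$. Thus (1) is a conformal harmonic immersion, hence minimal.

*Symmetries.* The maps $(\bar\zeta,\bar w)$, $(e^{i\pi/\kappa}\zeta,-w)$ and $(1/\bar\zeta,\bar w+i\pi)$ of $\mathcal R$ induce $(\bar\xi,-z)$, $(e^{i\pi/\kappa}\xi,-z)$ and $(\xi,\pi-z)$. Their compositions include the motions in (i). The curve $0\le\zeta<1$, $w\ge0$ maps onto the nonnegative $x$-axis, and the symmetries give the other rays.

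*Wings.* For $T>0$, the set $\{|t|\le T\}$ is compact modulo the deck group. Its complement consists of $2\kappa$ half-planes in the coordinate $w$, permuted cyclically by the screw motion. On the one where $t>T$ and $\zeta\to1$, the functions $\zeta^{\pm\ell}$ are power series in $e^{-w}$ with constant term $1$. By (4), $\xi=t+c+O(e^{-t})$, with the same error bound for all derivatives. The constant $c$ is real, because $\xi$ is real when $z=0$. For large $T$ we can solve for $t$ in terms of $(x,z)$. This gives (ii) and properness.

*Injectivity.* Pairing $\omega$ with $\bar\omega$ gives
$$\operatorname{Im}\xi=\sum_{\operatorname{Im}\omega>0}\operatorname{Im}\omega\,\log\frac{|\zeta-\bar\omega|}{|\zeta-\omega|},$$
which has the sign of $\operatorname{Im}\zeta$. By symmetry, $\operatorname{Im}(e^{-i\pi/\kappa}\xi)$ has the sign of $\operatorname{Im}(e^{-i\pi/\kappa}\zeta)$. So $\xi$ lies in the closed sector $\Lambda=\{0\le\arg\le\pi/\kappa\}$ exactly when $\zeta\in\Lambda\cup\{\infty\}$, and it suffices to prove injectivity there.

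On that set $w$ determines $\zeta$, and $w$ ranges over $\{\sin z\ge0\}$. Each level set of $z$ is therefore a single curve, parametrized by $t\in\mathbb R$. By (4), for $t\neq0$ the derivative $\partial_t\xi$ is a positive multiple of $e^{-i\ell\arg\zeta}$. Since $\ell\pi/\kappa<\pi$, the function $\operatorname{Re}(e^{i\ell\pi/2\kappa}\xi)$ is strictly increasing along the curve. ∎

Straightening preserves the symmetries and rays in (i) and the bounds in (ii).

## 3. Jacobi fields on the tower

**Lemma 2.** *Let $v$ be a bounded solution of $\Delta v+|A|^2v=0$ on $S_\kappa$. Suppose $v$ is invariant under rotation by $2\pi/\kappa$ about the $z$-axis and under vertical translation by $2\pi n$, for some integer $n\ge1$. If $v$ vanishes at a point of $\{0\}\times\pi\mathbb Z$, then $v\equiv0$.*

*Proof.* Write $\zeta=e^{s+i\varphi}$. By (3) and the Gauss equation,
$$|A|^2\,d\mu=V(s)\,ds\,d\varphi,\qquad V=2(\log\cosh\ell s)''=2\ell^2\operatorname{sech}^2\ell s.$$
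Work on the quotient of $S_\kappa$ by the translation. It is an $n$-sheeted cover of the punctured $\zeta$-sphere, so $\int|A|^2<\infty$. By Lemma 1(ii) it has linear area growth.

Let $\eta=\chi(r/R-1)$. Multiplying the equation by $\eta^2v$ and integrating gives
$$\int|\nabla(\eta v)|^2-|A|^2\eta^2v^2=\int|\nabla\eta|^2v^2=O(1/R).$$
Letting $R\to\infty$, we get
$$\int|\nabla v|^2\le\int|A|^2v^2<\infty.\tag{5}$$

The curves $|\zeta|=1$ cut the quotient into $2n$ discs, each mapped bijectively onto $\{|\zeta|<1\}$ or $\{|\zeta|>1\}$. The rotation fixes the centre of each disc and acts on it by $\varphi\mapsto\varphi+2\pi/\kappa$. Let $\Omega$ be one of the discs. Replacing $s$ by $-s$ if necessary, assume $s<0$ on it. Then
$$v=\sum_{j\in\kappa\mathbb Z}v_j(s)e^{ij\varphi},\qquad v_j''=(j^2-V)v_j.$$
Substitution shows that this ODE has the solution
$$f_j(s)=e^{|j|s}\big(|j|-\ell\tanh\ell s\big),$$
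which is positive for $s<0$. The independent solution $f_j\int_{-1}^s f_j^{-2}$ is unbounded as $s\to-\infty$. Hence $v_j=c_jf_j$ for constants $c_j$. Moreover
$$\int_{-\infty}^0 \big(f_j'^2+(j^2-V)f_j^2\big)\,ds=f_j(0)f_j'(0)=|j|(j^2-\ell^2).$$
Both integrals in (5) are finite, so Parseval's identity and conformal invariance of the Dirichlet integral give
$$\boxed{\ \int_\Omega|\nabla v|^2-|A|^2v^2=2\pi\sum_{j\in\kappa\mathbb Z}|j|\,\big(j^2-(\kappa-1)^2\big)\,|c_j|^2.\ }\tag{6}$$

Every nonzero $j\in\kappa\mathbb Z$ has $|j|>\kappa-1$, so every term is nonnegative. By (5), the sum of (6) over the discs is at most $0$. Thus $c_j=0$ for all $j\ne0$, on every disc.

In the original coordinate $s$, it follows that $v=c_\Omega\tanh\ell s$ on each disc $\Omega$. Continuity of $\partial_sv$ across $s=0$ shows that all the $c_\Omega$ agree. At the points of $\{0\}\times\pi\mathbb Z$ we have $\zeta\in\{0,\infty\}$ and $\tanh\ell s=\pm1$. So the common constant is $0$. ∎

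## 4. The initial surfaces

By definition $\Sigma$ is a union of *pieces* $UP(\kappa,n,\sigma,\rho)$, where $U$ is one of the unitary matrices $I$, $E$, $D^jB$. Each piece lies in its *tube* $U\Phi\{r\le\rho\}$, on which $U\Phi$ gives coordinates with $z$ taken modulo $2\pi$.

Let $\tau$ be complex conjugation on $\mathbb C^2$, let $h$ be multiplication by $e^{2\pi i/q}$, and put
$$K_\kappa=\langle\tau,\ h,\ \operatorname{diag}(1,e^{2\pi i/\kappa})\rangle.$$
In the coordinates $\Phi$, these generators act as $(\bar\xi,-z)$, $(\xi,z+2\pi/q)$ and $(e^{2\pi i/\kappa}\xi,z)$. So $K_\kappa$ preserves every $P(\kappa,n,\sigma,\rho)$.

**Lemma 3.** *For large $m$, $\Sigma$ is a closed connected embedded surface of the genus stated in the Theorem. It contains $\mathcal C$ and is $G$-invariant. For every piece, $UK_\kappa U^{-1}\subset G$. Every point of $\mathcal W$ is within distance $\pi/q$ of $\mathcal C$.*

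*Proof. Topology.* The Hopf quotient of $\mathbb S^3$ by the unit scalars is a sphere of radius $\frac12$, with geodesic polar coordinates $(r,\theta)$. The configuration $\mathcal W$ is the preimage of a geodesic net. In case (a) the net consists of $2k$ meridians of length $\pi/2$. In case (b) the equator is added, and the edges have lengths $\pi/4$ and $\pi/2k$.

Each tube is the preimage of the disc of radius $\rho$ about a vertex of valence $2\kappa$. These discs have disjoint interiors, and the radii at the two ends of each edge add up to its length. So the tubes cover $\mathcal W$, and in each tube $\mathcal W=\{\theta\in\frac\pi\kappa\mathbb Z\}$. Since $(a+1)/(qn)<\rho/2$, each piece coincides with $\mathcal W$ near the boundary of its tube. Hence the pieces form a closed connected embedded surface, which is necessarily orientable.

A piece is a $qn$-sheeted cover of a sphere with $2\kappa$ holes. Adding Euler characteristics gives the genus $1+q\sum_{\text{pieces}}n(\kappa-1)$, as stated.

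*Scaffolding.* We use the relations
$$\tau E=E\tau,\qquad\tau D\tau=D^{-1},\qquad EDE=e^{i\pi/k}D^{-1}.\tag{7}$$
The matrix $E$ preserves $\Gamma$ and $\Gamma'$, and $D\Gamma'=e^{i\pi/2k}\Gamma'$. So $D$, $E$ and $e^{i\pi/q}$ preserve $\mathcal C$. Also, $\Phi$ maps the $x$-axis onto $\Gamma$, while $B\Phi$ maps the $x$- and $y$-axes onto $\Gamma$ and $\Gamma'$. Therefore, in each tube,
$$\mathcal C=\{\theta\in\tfrac\pi\kappa\mathbb Z,\ z\in\tfrac\pi q\mathbb Z\}.$$
This gives the distance claim and, by Lemma 1(i), $\mathcal C\subset\Sigma$.

*Symmetry.* The reflections through $e^{ij\pi/q}D^l\Gamma$ and $e^{ij\pi/q}\Gamma'$ are $h^jD^{2l}\tau$ and $h^jE\tau$. So $G=K_k$ in case (a), and $G=\langle K_k,E\rangle$ in case (b). Since $e^{2\pi i/k}\in\langle h\rangle$, (7) shows that $E$ normalizes $K_k$. This settles case (a), and the part $P_0\cup EP_0$ of case (b).

In case (b) we also have $e^{i\pi/k}\in\langle h\rangle$. Then (7) shows that $D$ normalizes $G$ and that $G=\langle D^2\rangle\langle\tau,h,E\rangle$. The second factor equals $BK_2B^{-1}$, so it preserves $BP_{\pm1}$. The remaining pieces therefore form the $G$-invariant set $GBP_1\cup DGBP_{-1}$, and $D^jBK_2B^{-1}D^{-j}\subset G$ for all $j$. ∎

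Reflection through a circle of $\mathcal C$ fixes that circle and reverses $\nu$ along it. Hence **every equivariant function vanishes on $\mathcal C$.**

From now on, norms and geometric quantities refer to the rescaled metric $m^2g$ unless stated otherwise.

**Lemma 4.** *(i) Let $m\to\infty$ along a sequence, and let $p_m\in\Sigma$. A subsequence of $(\mathbb S^3,m^2g,\Sigma,p_m)$ converges smoothly on compact sets, with multiplicity one, to Euclidean space containing either a plane or a homothetic copy of some $S_\kappa$.*

*(ii) The mean curvature of $\Sigma$ satisfies $\|H\|_{C^j}\le C_j/m$ for all $j$.*

*Proof.* We have
$$\Phi^*g=dr^2+\sin^2r\,d\theta^2+2\sin^2r\,d\theta\,dz+dz^2.$$
This is a smooth metric on $\{r<\pi/2\}$, invariant under screw motions about the $z$-axis. Its Cartesian coefficients $\gamma_{ij}(\xi)$ satisfy $\gamma_{ij}(0)=\delta_{ij}$. For a given piece, put $\varepsilon=1/(qn)$ and use the chart
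$$(\xi,z)\longmapsto U\Phi\big(\varepsilon\xi,\ \varepsilon(z+\sigma\pi)\big),\qquad\varepsilon|\xi|\le\rho\le\pi/4.\tag{8}$$
In this chart $\Sigma$ is $\widetilde S_\kappa$, and $m^2g$ is a fixed constant multiple of $\gamma_{ij}(\varepsilon\xi)$.

(i) We may assume that all $p_m=(\xi_m,z_m)$ lie in the same piece. After moving $p_m$ by a power of $h$, we may also assume that $z_m$ is bounded. If $\xi_m$ is bounded, the limit in the chart (8) is $S_\kappa$, since $\varepsilon\to0$ and $a\to\infty$.

Otherwise, along a subsequence, the distance from $p_m$ to the intersection circles tends to infinity. Then $\mathcal W$, seen from $p_m$, converges to a single plane. By Lemma 1(ii), so does $\Sigma$.

(ii) On a fixed cylinder $\{r\le R\}$, the metric is Euclidean up to $O(\varepsilon)$ in every $C^j$, and $S_\kappa$ is minimal. So the estimate holds there. By the screw symmetry it remains to treat the wing $y=f(x,z)$, where $f=\chi(x-a)W$.

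The mean curvature of this graph in the metric $\gamma_{ij}(\varepsilon\xi)$ has the form $F(\varepsilon,\varepsilon x,J)$. Here $J=(f,\partial f,\partial^2f)$, and $F$ is a fixed smooth function whose arguments stay in a compact set. The Euclidean mean curvature is $F(0,0,J)$. Also $F(\varepsilon,X,0)=0$, because $\Phi\{y=0\}$ is a Clifford torus.

The difference $F(\varepsilon,X,J)-F(0,0,J)$ thus vanishes both when $J=0$ and when $(\varepsilon,X)=0$. Applying the fundamental theorem of calculus twice gives
$$F(\varepsilon,X,J)=F(0,0,J)+\sum_i\big(\varepsilon F_i+X\widetilde F_i\big)J_i$$
with smooth $F_i,\widetilde F_i$. For $X=\varepsilon x$, the sum and all its derivatives are $O(\varepsilon(1+x)e^{-x})$ by Lemma 1(ii). The term $F(0,0,J)$ is supported in $a\le x\le a+1$, where it and its derivatives are $O(e^{-a})$. Both contributions are $O(1/m)$. ∎

By Lemma 4(i), for large $m$ there is a radius independent of $m$ with the following property. In every ambient ball of that radius centred on $\Sigma$, the surface is a single graph over its tangent plane, with uniform bounds on derivatives of each order. Indeed, a sequence of counterexamples would have no convergent subsequence. Consequently Schauder estimates on $\Sigma$ hold with uniform constants, and $\Sigma$ has an embedded tubular neighbourhood of uniform width.

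## 5. The linear estimate

Fix $\beta\in(0,1)$, and let $C_G^{j,\beta}$ denote the equivariant functions of class $C^{j,\beta}$. The Jacobi operator of $\Sigma$ in $(\mathbb S^3,m^2g)$ is
$$L=\Delta+|A|^2+2m^{-2}.$$

**Proposition 5.** *For large $m$, the map $L:C^{2,\beta}_G\to C^{0,\beta}_G$ is invertible and $\|L^{-1}\|\le C$.*

*Proof.* The operator $L$ is a compact perturbation of $\Delta-1$, which is invertible and commutes with $G$. We also have the Schauder estimate
$$\|v\|_{2,\beta}\le C\big(\|Lv\|_{0,\beta}+\sup|v|\big).$$
By the Fredholm alternative, it suffices to prove $\sup|v|\le C\|Lv\|_{0,\beta}$ for equivariant $v$ and large $m$.

If this fails, then along a sequence $m\to\infty$ there are equivariant $v_m$ and points $p_m$ with
$$\sup|v_m|=|v_m(p_m)|=1,\qquad\|Lv_m\|_{0,\beta}\to0.$$
The $v_m$ are bounded in $C^{2,\beta}$. By Lemma 4(i), a subsequence converges in $C^2_{\rm loc}$ to a solution $v$ of $\Delta v+|A|^2v=0$ on a plane or a tower, and $|v|$ attains its maximum value $1$.

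*On a plane,* $v$ is harmonic, so $|v|\equiv1$ by the maximum principle. But $v_m$ vanishes on $\mathcal C$, which passes within bounded distance of $p_m$ by Lemma 3. So $v$ has a zero, a contradiction.

*On a tower,* use the chart (8). Moving $p_m$ by a power of $h$ is harmless, since $|v_m|$ is $G$-invariant. Because $UK_\kappa U^{-1}\subset G$, the rotation by $2\pi/\kappa$ and the translation by $2\pi n$ are induced by elements of $G$. They preserve the orientation of $\mathbb R^3$ and act holomorphically on $\mathcal R$, so they preserve the sides of the tower. Hence they leave $v$ invariant. Also $v(0,-\sigma\pi)=0$, since that point belongs to $\mathcal C$. Lemma 2 gives $v\equiv0$, a contradiction. ∎

## 6. Proof of the Theorem

Let $\mathcal H(v)$ be the mean curvature, in $m^2g$, of $X_{v/m}$. This is the normal graph of $v$ in that metric. For $v$ small in $C^1$,
$$\mathcal H(v)=H+a^{ij}\nabla_i\nabla_jv+b^i\nabla_iv+cv.\tag{9}$$
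The coefficients are smooth functions of the point and of $(v,\nabla v)$, and $(a^{ij})$ is uniformly elliptic. By the remarks after Lemma 4, their derivatives of each order are bounded independently of $m$. The operator $\mathcal H$ preserves equivariance, and its derivative at $0$ is $L$. As maps $C_G^{2,\beta}\to C_G^{0,\beta}$, we therefore have
$$\|d\mathcal H(v)-L\|\le C\|v\|_{2,\beta}\quad\text{for small }\|v\|_{2,\beta}.$$

**Existence.** By Proposition 5 there is $\delta>0$, independent of $m$, such that
$$\Psi(v)=v-L^{-1}\mathcal H(v)$$
is $\frac12$-Lipschitz on the closed $\delta$-ball of $C_G^{2,\beta}$. By Lemma 4(ii), $\|\Psi(0)\|_{2,\beta}\le C/m$. So for large $m$ the map $\Psi$ preserves the ball and has a fixed point $v$. It satisfies $\mathcal H(v)=0$ and $\|v\|_{2,\beta}\le2C/m$.

Apply Schauder theory repeatedly to (9), using Lemma 4(ii). This shows that $v$ is smooth and $\|v\|_{C^j}\le C_j/m$ for all $j$. Thus $u=v/m$ satisfies (2).

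**Embeddedness, symmetry and genus.** Since $\sup|v|\to0$ and $\Sigma$ has a tubular neighbourhood of uniform width, $X_u$ is an embedding for large $m$. Its image is $G$-invariant because $u$ is equivariant. It contains $\mathcal C$ because $u$ vanishes there. Its genus is given by Lemma 3.

**Convergence.** Return to the unscaled metric $g$. Fix a tubular neighbourhood of the intersection circles, and work outside a strictly smaller one. This suffices because $X_u$ moves points by $O(m^{-2})$.

In this region $\Sigma$ converges smoothly to $\mathcal W$, by the exponential decay in Lemma 1(ii). In the metric $g$, estimate (2) gives
$$|u|\le Cm^{-2},\qquad|\nabla u|\le Cm^{-1},\qquad|\nabla^2u|\le C.$$
So $u\to0$ in $C^{1,\beta}$ there. Hence this part of $X_u(\Sigma)$ is the normal graph, over a subset of $\mathcal W$, of a function $f_m$ that tends to $0$ in $C^{1,\beta}$.

Since $\mathcal W$ is minimal, the minimal surface equation for $f_m$ has the form (9) with $H=0$, now on fixed tori. Interior Schauder estimates give $f_m\to0$ in every $C^j$ outside the given neighbourhood. ∎
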